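\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Box-like measures with overlaps]{$L^q$-spectra of box-like graph-directed self-affine measures: closed forms, with overlaps, in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study graph-directed self-affine measures on $\R^d$ whose linear parts are generalised permutation matrices, and express their $L^q$-spectra as the largest of finitely many convex programs. The graph need not be strongly connected, and cylinders may overlap, exactly or otherwise. The hypothesis is that, in coordinate projections, no affine subspace carries exponentially more cylinders than fit side by side along it. In the plane this is strictly weaker than the rectangular open set condition, so we extend the closed form of Qiu and Wang. The main tool is an $L^q$ flattening theorem for non-conformal scales, with a self-contained proof.
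\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\psi_i(x)=T_ix+t_i$ be finitely many invertible affine contractions of $\R^d$, and let $(p_i)$ be a positive probability vector. They determine a unique probability measure $\mu=\sum_ip_i\,\psi_i\mu$, where $\psi\mu$ denotes push-forward. This \emph{self-affine measure} is \emph{box-like} if every $T_i$ is a generalised permutation matrix. We study such measures, and their graph-directed versions, through the following quantity.

\begin{definition}
For $q\ge0$, let $\underline\tau_\mu(q)$ and $\overline\tau_\mu(q)$ be the lower and upper limits, as $\delta\to0$, of
$$\frac{\log\sum_Q\mu(Q)^q}{-\log\delta},$$
where $Q$ runs over the $\delta$-mesh cubes and $0^0=0$. If they agree, their common value $\tau_\mu(q)$ is the \emph{$L^q$-spectrum} of $\mu$.
\end{definition}

One way to compute it is to randomise the translations, as Falconer \cite{F99} and Barral and Feng \cite{BF13} did. The other is to fix a separated configuration. In the plane, under the rectangular open set condition (ROSC), Feng and Wang \cite{FW} gave a variational formula for diagonal systems. Fraser \cite{Fr} admitted anti-diagonal matrices and found a closed form in part of the diagonal case. That form can fail in the remaining part \cite{FLMY}.

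Qiu and Wang \cite[Theorems 2.2, 2.3 and 2.7]{QW} then settled the planar problem for strongly connected graph-directed systems with the ROSC. For diagonal matrices, with entries of moduli $a_{e,1},a_{e,2}$, their result reads as follows. Put
$$F^{(q)}_{x,y}(v,v')=\sum_{e:\,v\to v'}p_e^q\,a_{e,1}^x\,a_{e,2}^y,$$
and define $y(x)$ by $\rho(F^{(q)}_{x,y(x)})=1$, where $\rho$ is the spectral radius. Let $\tau_1,\tau_2$ be the spectra of the two coordinate projections, and set $x_1=\tau_1(q)$ and $y(x_2)=\tau_2(q)$. Then $\tau_\mu(q)$ equals
\begin{equation}\label{QW}
\gamma_0(q)=\begin{cases}\max\{x_1+y(x_1),\ x_2+y(x_2)\}&\text{if }x_2\le x_1,\\ \min\{x+y(x):x_1\le x\le x_2\}&\text{if }x_1\le x_2.\end{cases}
\end{equation}
They treat anti-diagonal maps with a matrix of twice the size. Three questions remain.

\smallskip
\textit{$\bullet$ What replaces \eqref{QW} in $\R^d$?}

\textit{$\bullet$ How much overlap can such a formula tolerate?}

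\textit{$\bullet$ What happens when the graph is not strongly connected?}
\smallskip

On the first, Fraser and Jurga \cite{FJ21} bounded box dimensions in $\R^3$. Kolossv\'ary \cite{K} proved a variational formula for diagonal systems with separated principal projections; his closed form is in general only an upper bound. Banaji \cite{B} showed that the box dimension of a diagonal system may fail to exist in $\R^3$, and in $\R^4$ even under strong separation. So some hypothesis on projections is unavoidable.

On the second, $L^q$-spectra of overlapping \emph{self-similar} measures were computed under exponential separation by Shmerkin \cite{S} and, with further hypotheses in higher dimensions, by Corso and Shmerkin \cite{CS} and Shmerkin and Usuki \cite{SU}. For overlapping diagonal self-affine measures, Rapaport \cite{R23,R26} determined the Hausdorff dimension. On the third, Fraser and Jurga \cite{FJ23} treated box dimensions of planar carpets on a grid.

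Theorem \ref{main} addresses all three questions with one formula. It replaces the ROSC by a counting condition along affine subspaces, which we call \emph{sparsity}. Its proof combines convex duality with a flattening theorem, Theorem \ref{flat}.

The latter builds on several earlier ideas. The plan of excluding mass hidden below the natural scale is due to Hochman \cite{H14} and, for $L^q$ norms, to Shmerkin \cite{S}. Repeated self-convolution and saturated subspaces come from \cite{H14,H15}. Non-conformal scales are used in \cite{R23}, a worst-case growth rate in \cite{SU}, and decompositions into fair two-point measures in \cite{V}. We do not invoke an inverse theorem: Lemma \ref{amp} passes to self-convolutions directly.

\medskip\noindent\textit{Basic setting and notations.}\smallskip

Let $(V,E)$ be a finite directed graph in which every vertex has an outgoing edge. An edge $e$ runs from $i(e)$ to $t(e)$. It carries a weight $p_e>0$ and a map $\psi_e(x)=T_ex+t_e$ of $\R^d$. Here $T_e$ is a generalised permutation matrix whose non-zero entries have modulus less than $1$, and $\sum_{i(e)=v}p_e=1$ for each $v$. The probability measures $\mu_v$ are determined by
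$$\mu_v=\sum_{i(e)=v}p_e\,\psi_e\mu_{t(e)}.$$
We fix a vertex $v_0$ and study $\mu=\mu_{v_0}$.

A \emph{word} is a finite path $w=w_1\cdots w_n$. We write $p_w=p_{w_1}\cdots p_{w_n}$ and $\psi_w=\psi_{w_1}\circ\dots\circ\psi_{w_n}=T_w(\cdot)+t_w$. The notation $v\to v'$ means that a possibly empty path leads from $v$ to $v'$. After conjugating by a rational homothety, every $\psi_e$ maps $B=[-1,1]^d$ into itself.

We write $\pi_J$ for the projection to $\R^J$, $J\subset\{1,\dots,d\}$. For a diagonal matrix $T$, put $\chi(T)=(-\log|T_{jj}|)_j$. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on the system, on $q$, and on any indicated parameters.

\section{Results}

\noindent\textit{Removing the rotations.}\smallskip

Replace $V$ by the set of pairs $(v,\Pi)$, with $\Pi$ a permutation matrix. Given $e$ and $\Pi$, there is a unique $\Pi'$ for which $\Pi T_e\Pi'^{-1}$ is diagonal. Join $(i(e),\Pi)$ to $(t(e),\Pi')$ by an edge with weight $p_e$ and map $\Pi\psi_e\Pi'^{-1}$. The measure at $(v,\Pi)$ is then $\Pi\mu_v$. Keep only the vertices reachable from $(v_0,I)$, and call the result the \emph{unfolded system}.

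If $(V,E)$ is strongly connected, so is the unfolded graph. Indeed, any path from $(v_0,I)$ extends to one ending above $v_0$, and repeating that loop eventually returns to $(v_0,I)$.

From now on $(V,E,\Psi)$ denotes the unfolded system. Thus all $T_w$ are diagonal and every vertex is reachable from $v_0$. We put $a_{w,j}=|(T_w)_{jj}|$ and fix $b>0$ with $a_{e,j}\ge e^{-b}$ for all edges and coordinates.

\medskip\noindent\textit{Pressure and sparsity.}\smallskip

Consider any diagonal system on $\R^m$ with positive weights. Let $\T_n$ be the set of linear parts of words of length $n$, so that $\#\T_n\le(n+1)^{\#E}$. For $T\in\T_n$ put
$$\nu_{n,T}=\sum_{|w|=n,\ T_w=T}p_w\delta_{t_w},\qquad X_{n,T}=\operatorname{supp}\nu_{n,T}.$$
The \emph{pressure} is the finite convex function of $s\in\R^m$ given by
$$P(s,q)=\limsup_{n\to\infty}\frac1n\log\sum_{T\in\T_n}e^{-\langle s,\chi(T)\rangle}\sum_{x\in X_{n,T}}\nu_{n,T}\{x\}^q.$$
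Say that there are \emph{no exact overlaps} if distinct words with the same length and initial vertex give distinct maps. In that case
\begin{equation}\label{spr}
P(s,q)=\log\rho(F^{(q)}_s),\qquad F^{(q)}_s(v,v')=\sum_{e:\,v\to v'}p_e^q\prod_ja_{e,j}^{s_j}.
\end{equation}

For a $k$-dimensional subspace $W$, let $\Delta(W,T)\ge1$ be the factor by which $T^{-1}$ multiplies $k$-dimensional volume on $W$, with $\Delta(\{0\},T)=1$. Up to a constant, this is the number of disjoint translates of $TB$ that fit along a unit piece of $W$.

The system is \emph{dominated} if, in some ordering of the coordinates, $a_{e,1}>\dots>a_{e,m}$ for every $e$. Let $\W_k$ be the set of $k$-dimensional coordinate subspaces if the system is dominated, and the set of all $k$-dimensional subspaces otherwise.

\begin{definition}
The system is \emph{$k$-sparse} if for every $\eps>0$ there is $R>0$ such that, for infinitely many $n$,
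\begin{equation}\label{sparse}
\#\{x\in X_{n,T}:\operatorname{dist}(x,y+W)\le e^{-Rn}\}\le e^{\eps n}\Delta(W,T)
\end{equation}
for all $T\in\T_n$, $W\in\W_k$ and $y\in\R^m$. It is \emph{sparse} if it is $k$-sparse for all $k<m$, and \emph{fully sparse} if it is also $m$-sparse.
\end{definition}

Coinciding maps are counted once, and maps with different linear parts are never compared. Following the terminology of \cite{FH}, we say that the \emph{asymptotically weak separation condition} (AWSC) holds if
$$\max_{T,y}\#\big(X_{n,T}\cap(y+TB)\big)=e^{o(n)}.$$
The ROSC says that the boxes $\psi_e((0,1)^m)$, $i(e)=v$, are disjoint subsets of $(0,1)^m$ for each $v$. It implies the AWSC by comparing volumes.

\begin{proposition}\label{crit}
\emph{(a)} The AWSC implies full sparsity.

\emph{(b)} If all entries of the $T_e$ and $t_e$ are algebraic, it suffices in \eqref{sparse} to count the points lying exactly on $y+W$. In particular, $0$-sparsity is then automatic.
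\end{proposition}

\noindent\textit{The closed form.}\smallskip

A \emph{component} is a maximal strongly connected subgraph $\Gamma$ with at least one edge. Let $\Psi_{\Gamma,J}$ be the system induced on $\R^J$ by the edges of $\Gamma$, and let $P_{\Gamma,J}$ be its pressure. Let $\tau_{\Gamma,j}$ be the $L^q$-spectrum of $\pi_{\{j\}}\mu_v$, $v\in\Gamma$. It exists if $q\ge1$ or if the graph is strongly connected (Lemma \ref{proj}). Put
$$\Omega_{\Gamma,J}=\begin{cases}\{s\in\R^d:P_{\Gamma,J}(\pi_Js,q)\le0\}&\text{if }\#J\ge2,\\ \{s\in\R^d:s_j\ge\tau_{\Gamma,j}(q)\}&\text{if }J=\{j\}.\end{cases}$$

A non-empty set $J$ is \emph{visible} if $J=\{j:a_{w,j}>\delta\}$ for some $\delta\in(0,1)$ and some possibly empty word $w$ starting at $v_0$. Fix a family $\mathcal J$ of non-empty subsets of $\{1,\dots,d\}$ that contains the visible ones. A \emph{chain} is a sequence of distinct pairs $(\Gamma_1,J_1),\dots,(\Gamma_m,J_m)$ with $J_i\in\mathcal J$,
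$$\Gamma_1\to\dots\to\Gamma_m\qquad\text{and}\qquad J_1\supset\dots\supset J_m.$$
Define
\begin{equation}\label{gamma}
\gamma(q)=\max_{\text{chains}}\ \min\Big\{s_1+\dots+s_d:\ s\in\bigcap_i\Omega_{\Gamma_i,J_i},\ \ s_j\ge\min\{0,1-q\}\ \text{for all }j\Big\}.
\end{equation}

\begin{theorem}\label{main}
Suppose that $\Psi_{\Gamma,J}$ is sparse for every component $\Gamma$ and every $J\in\mathcal J$ with $\#J\ge2$.
\begin{itemize}
\item[(a)] For $q\ge1$, the spectrum $\tau_\mu(q)$ exists and equals $\gamma(q)$.
\item[(b)] If these systems are fully sparse, the same holds for every $q\ge0$ at which the $\tau_{\Gamma,j}(q)$ exist, hence for all $q\ge0$ if the graph is strongly connected. The constraints $s_j\ge\min\{0,1-q\}$ may then be omitted, with $\inf$ in place of $\min$.
\item[(c)] If the sparsity hypothesis of \emph{(a)} or \emph{(b)} also holds for the singletons in $\mathcal J$, then the corresponding conclusion holds with every $\Omega_{\Gamma,J}$ defined by the pressure. No assumption on $\tau_{\Gamma,j}$ is then needed.
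\end{itemize}
\end{theorem}

In the plane the formula takes a familiar shape.

\begin{corollary}\label{plane}
Let $d=2$. Suppose that the unfolded system is strongly connected, sparse, and has no exact overlaps. Let $\gamma_0$ be given by \eqref{QW} for this system. Then
$$\tau_\mu(q)=\max\{\gamma_0(q),\ \tau_1(q)+1-q,\ \tau_2(q)+1-q\}\qquad(q\ge1).$$
If in addition $\rho(F^{(0)}_{1,1})\le1$, then $\tau_\mu(q)=\gamma_0(q)$ for all $q\ge0$.
\end{corollary}

The ROSC passes to the unfolded system and implies the separation and area hypotheses here. So the corollary contains the formula of \cite{QW}, with or without rotation. Section \ref{ex} gives overlapping systems to which it applies.

\begin{corollary}\label{grid}
\emph{(a)} Suppose that the non-zero entries of the $T_e$ are reciprocals of integers and that $t_e\in\mathbb Q^d$. Then, whatever the graph and the overlaps, $\tau_\mu(q)$ exists for all $q\ge0$ and is given by Theorem \ref{main}(c).

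\emph{(b)} Suppose that $V$ is a singleton. Suppose also that, for each visible $J$, any two maps of $\Psi_{\Gamma,J}$ either coincide or send $(0,1)^J$ to disjoint subsets of itself. Then, for all $q\ge0$,
$$\tau_\mu(q)=\max\ \inf\Big\{\sum_js_j:\ \sum_gp_{J_i}(g)^q\prod_{j\in J_i}a_{g,j}^{s_j}\le1\ \text{ for all }i\Big\}.$$
The maximum is over decreasing sequences $(J_i)$ of visible sets. The index $g$ runs over the distinct maps on $\R^{J_i}$, and $p_{J_i}(g)$ is the total weight of $g$.
\end{corollary}

The hypothesis in (b) follows from Kolossv\'ary's separation of principal projections. Thus (b) evaluates the variational formula of \cite{K} for $q\ge0$, including the cases where its closed form is not attained.

\medskip\noindent\textit{Flattening.}\smallskip

For a diagonal system on $\R^d$, call a family of finite measures $\omega_{n,T}$, carried by $X_{n,T}$, \emph{subconvolutive} if
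$$\omega_{n+m,U}\le\sum_{TT'=U}\omega_{n,T}*T\omega_{m,T'}.$$
The $\nu_{n,T}$ form such a family, and so do the counting measures on the $X_{n,T}$. Let $\lambda_{\rm box}$, $\lambda_{\rm at}$ and $\lambda_{\rm vol}$ be $\limsup_n\frac1n\log\max_{T\in\T_n}$ of, respectively,
$$\Big(\sum_Q\omega_{n,T}(Q)^q\Big)^{1/q},\qquad\Big(\sum_x\omega_{n,T}\{x\}^q\Big)^{1/q},\qquad\omega_{n,T}(\R^d)\,|\det T|^{1-1/q},$$
where $Q$ runs over a grid of half-open translates of $TB$.

\begin{theorem}\label{flat}
Let $q>1$ and let $(\omega_{n,T})$ be subconvolutive. If the system is sparse, then $\lambda_{\rm box}=\max\{\lambda_{\rm at},\lambda_{\rm vol}\}$. If it is fully sparse, then $\lambda_{\rm box}=\lambda_{\rm at}$.
\end{theorem}

\begin{corollary}\label{awsc}
A diagonal system is fully sparse if and only if it satisfies the AWSC.
\end{corollary}

For exponentially separated self-similar systems on the line, compare \cite{BF21}.

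\begin{remarks}
(a) In general $P_{\Gamma,J}$ is a growth rate. It is explicit in the situations of \eqref{spr} and Corollary \ref{grid}(b).

(b) Slanted subspaces must be tested, and sparsity alone does not suffice for $q<1$. See Examples \ref{exrot} and \ref{exslant}.

(c) We have not been able to prove Proposition \ref{crit}(b) for transcendental parameters in the sense needed, namely that exact counts suffice for Theorem \ref{flat}. For $d=1$ this would be an $L^q$ form of the exact overlaps conjecture, whose entropy form is proved in \cite{KK,O}.
\end{remarks}

Section \ref{mom} collects preliminaries. Section \ref{closed} derives the closed forms from Theorem \ref{flat}, which is proved in Section \ref{proof}.

\section{Moment sums}\label{mom}

For $u\in[0,\infty)^d$ put $\D(\alpha,u)=\sum_Q\alpha(Q)^q$, summing over the grid of half-open boxes with sides $e^{-u_j}$. Let $I_q$ be the closed interval with endpoints $0$ and $1-q$. For $c_i\ge0$,
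\begin{equation}\label{elem}
(c_1+\dots+c_m)^q\quad\text{lies between}\quad\sum_ic_i^q\quad\text{and}\quad m^{q-1}\sum_ic_i^q.
\end{equation}
Comparing grids with \eqref{elem} gives the first three facts below. The fourth follows from them, since $\mu_v\ge p_w\psi_w\mu_{t(w)}$ for every word $w$ from $v$.
\begin{itemize}
\item[(D1)] $\D(\delta_x*T\alpha,u+\chi(T))\asymp\D(\alpha,u)$ for every diagonal contraction $T$.
\item[(D2)] $\log\D(\alpha,u)\ge\log\D(\alpha,u')+\min_{s\in I_q^d}\langle s,u-u'\rangle-O(1)$.
\item[(D3)] $\D(\alpha,u)\asymp\D(\pi_J\alpha,\pi_Ju)$ if $\alpha$ is carried by $B$ and $u$ vanishes off $J$.
\item[(D4)] $\D(\mu_v,u)\gtrsim\D(\mu_{v'},u)$ if $v\to v'$.
\end{itemize}

Now let $q>1$, and let $K$ be a symmetric convex body in a space $Y$ of dimension at most $d$. For a finite measure $\alpha$ on $Y$ put
$$\|\alpha\|_K=\Big(\frac1{|K|}\int_Y\alpha(y+K)^q\,dy\Big)^{1/q}.$$
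If $Y=\{0\}$ this is the total mass. Applying a linear isomorphism to both $\alpha$ and $K$ does not change it.

By John's theorem there is a centred parallelepiped $Q_0\subset K\subset C_dQ_0$. A \emph{$K$-grid} is a tiling by half-open translates of such a $Q_0$. For $D\ge1$, a translate of $DK$ meets $O(D^d)$ cells. Hence $\|\alpha\|_K^q\asymp\sum_Q\alpha(Q)^q$, summed over the cells.

\begin{lemma}
The following hold, with constants independent of the bodies.
\begin{itemize}
\item[(N1)] $\|\cdot\|_K$ is monotone, subadditive and translation invariant. Also $\|\delta_0\|_K=1$ and $\|\sigma*\alpha\|_K\le\sigma(Y)\|\alpha\|_K$.
\item[(N2)] If $K'\subset DK$, then $\|\alpha\|_{K'}\lesssim_D\|\alpha\|_K$.
\item[(N3)] If $K'\subset K$, $c_i\ge0$, and each $\sigma_i$ is carried by $DK$, then
$$\Big\|\sum_ic_i\,\delta_{y_i}*\sigma_i\Big\|_{K'}\lesssim_D\Big\|\sum_ic_i\delta_{y_i}\Big\|_K\ \max_i\|\sigma_i\|_{K'}.$$
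\end{itemize}
\end{lemma}

\begin{proof}
(N1) follows from Minkowski's inequality. For (N2), each cell $Q'$ of a $K'$-grid meets $O_D(1)$ cells $Q$ of a $K$-grid, and $\sum_{Q'}\alpha(Q\cap Q')^q\le\alpha(Q)^q$.

For (N3), let $\alpha_Q$ be the part of the left-hand sum with $y_i\in Q$. The functions $y\mapsto\alpha_Q(y+K')$ have supports of bounded overlap. So the $q$-th power of the left side is $\lesssim_D\sum_Q\|\alpha_Q\|_{K'}^q$. Now apply (N1) to each $\alpha_Q$.
\end{proof}

\begin{lemma}\label{proj}
The spectra $\tau_{\Gamma,j}(q)$ exist if $q\ge1$, and for all $q\ge0$ if the graph is strongly connected.
\end{lemma}

\begin{proof}
The second claim is \cite[Theorem 2.1]{Fr}: the $L^q$-spectra of a strongly connected graph-directed self-similar family exist for $q\ge0$, with no separation assumption. The case $q=1$ is trivial.

For $q>1$ we use the argument of \cite{PS}. We may assume $d=1$. Expand $\mu_v$ over the words $w$ stopped when $a_{w,1}$ first falls below $e^{-u}$. The measure $\sum p_w\delta_{t_w}$ arises from $\mu_v$ by moving mass a distance $O(e^{-u})$. Hence (N3), (D1) and (D4) give $\D(\mu_v,u+u')\lesssim\D(\mu_v,u)\D(\mu_v,u')$, and Fekete's lemma applies.
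\end{proof}

\begin{proof}[Proof of Proposition \ref{crit}]
(a) Take $R=b$. The map $T^{-1}$ sends the points counted in \eqref{sparse} into a bounded neighbourhood of a translate of $T^{-1}(W\cap DB)$, where $D=O(1)$. This $k$-dimensional convex set contains a unit ball and has volume $O(\Delta(W,T))$. So the neighbourhood is covered by $O(\Delta(W,T))$ translates of $B$, and the AWSC gives \eqref{sparse}.

(b) We use Liouville's inequality. An integer polynomial of degree $O(n)$, with coefficients of size $e^{O(n)}$, takes at a fixed algebraic point a value that is zero or at least $e^{-Cn}$ in modulus. For coordinate subspaces, apply this to the coordinates of differences of points of $X_{n,T}$.

In general, let $W'$ be the span of the differences of the points counted in \eqref{sparse}. Choose a basis $z_1,\dots,z_l$ among these differences. Then $|z_1\wedge\dots\wedge z_l|\ge e^{-Cn}$, and each $z_i$ is within $2e^{-Rn}$ of $W$. So every unit vector of $W'$ is within $O(e^{(C-R)n})$ of $W$. For large $R$, it follows that $W'$ lies in a $k$-dimensional subspace $W''$ at distance $O(e^{(C-R)n})$ from $W$. The function $\Delta(\cdot,T)\ge1$ is $e^{O(n)}$-Lipschitz, so $\Delta(W'',T)\le2\Delta(W,T)$ for large $R$ and $n$. All the points lie on one translate of $W''$.
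\end{proof}

\section{Closed forms}\label{closed}

In this section we assume Theorem \ref{flat}.

\begin{proof}[Proof of Corollary \ref{awsc}]
One direction is Proposition \ref{crit}(a). For the other, apply Theorem \ref{flat} to the counting measures on the $X_{n,T}$. This gives
$$\limsup_n\frac1n\log\max_{T,y}\#\big(X_{n,T}\cap(y+TB)\big)\le\lambda_{\rm box}=\lambda_{\rm at}\le\frac{\log\#E}q.$$
Let $q\to\infty$.
\end{proof}

\subsection{Notations and lemmas}

Fix $q$ and assume the relevant hypotheses of Theorem \ref{main}. We regard $\R^J$ as a subspace of $\R^d$. Put
$$f(u)=\liminf_{N\to\infty}\frac1N\log\D(\mu,Nu),$$
and define $f_\Gamma$ in the same way from $\mu_v$, $v\in\Gamma$. These functions are positively homogeneous, and $f(\mathbf 1)=\underline\tau_\mu(q)$, where $\mathbf 1=(1,\dots,1)$. By (D4), $f_\Gamma$ does not depend on $v$, and $f\ge f_\Gamma\ge f_{\Gamma'}$ when $\Gamma\to\Gamma'$.

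Let $\mathcal A_{\Gamma,J}$ be the set of pairs $(\chi,z)\in[0,\infty)^J\times\R$ such that
$$f_\Gamma(u+\chi)\ge f_\Gamma(u)+z\qquad\text{for all }u\in[0,\infty)^J.$$
It is a convex cone containing $0$.

\begin{lemma}\label{step}
If $s\notin\Omega_{\Gamma,J}$, then some $(\chi,z)\in\mathcal A_{\Gamma,J}$ has $z>\langle s,\chi\rangle$.
\end{lemma}

\begin{proof}
If $J=\{j\}$ and $\Omega_{\Gamma,J}$ is defined by $\tau_{\Gamma,j}$, then $f_\Gamma(u)=\tau_{\Gamma,j}(q)u_j$ on $[0,\infty)^J$. Take for $\chi$ the $j$-th unit vector, and $z=\tau_{\Gamma,j}(q)$.

Otherwise $P_{\Gamma,J}(\pi_Js,q)>4\eps$ for some $\eps>0$. Work with $\Psi_{\Gamma,J}$. For arbitrarily large $n$ there are $T\in\T_n$ and $v,v'\in\Gamma$ such that the part $\nu$ of $\nu_{n,T}$ coming from words from $v$ to $v'$ satisfies
$$\sum_x\nu\{x\}^q\ge e^{\langle s,\chi\rangle+3\eps n},\qquad\chi=\chi(T).$$
We have $\pi_J\mu_v\ge\sum_x\nu\{x\}\,\delta_x*T\pi_J\mu_{v'}$.

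If $q\ge1$, the function $c\mapsto c^q$ is superadditive. If $q<1$, Corollary \ref{awsc} shows that a box with sides $e^{-u_j-\chi_j}$ meets at most $e^{\eps n}$ of the sets $x+TB$, and we use \eqref{elem}. In both cases (D1), (D3) and (D4) give, uniformly in $u\in[0,\infty)^J$,
$$\D(\mu_v,u+\chi)\gtrsim e^{-\eps n}\sum_x\nu\{x\}^q\,\D(\mu_{v'},u)\gtrsim e^{\langle s,\chi\rangle+2\eps n}\D(\mu_v,u).$$
For large $n$, therefore, $\D(\mu_v,u+\chi)\ge e^z\D(\mu_v,u)$ with $z=\langle s,\chi\rangle+\eps n$. Iterating this shows that $(\chi,z)\in\mathcal A_{\Gamma,J}$.
\end{proof}

\begin{lemma}\label{block}
Let $s\in\R^J$ satisfy $P_{\Gamma,J}(s,q)\le0$. If $q>1$, assume that $\Psi_{\Gamma,J}$ is fully sparse, or that it is sparse and all $s_j\ge1-q$. Then, for every $\eps>0$, $u\in[0,\infty)^J$ and measure $\alpha$ on $[-1,1]^J$,
$$\D(\nu_{n,T}*T\alpha,\ u+\chi(T))\lesssim_{s,\eps}e^{\langle s,\chi(T)\rangle+\eps n}\,\D(\alpha,u).$$
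\end{lemma}

\begin{proof}
For $q\le1$, use the subadditivity of $c\mapsto c^q$, (D1), and the definition of the pressure.

For $q>1$, (N3) and (D1) bound the left side by a constant times $\|\nu_{n,T}\|_{TB}^q\D(\alpha,u)$. Apply Theorem \ref{flat} to $\omega_{n,T}=e^{-\langle s,\chi(T)\rangle/q}\nu_{n,T}$. Here $\lambda_{\rm at}\le0$. If all $s_j\ge1-q$, then also $\lambda_{\rm vol}\le0$, because $\nu_{n,T}$ has mass at most $\#V$. In either case $\lambda_{\rm box}\le0$, which is the required bound.
\end{proof}

\subsection{Proofs of Theorem \ref{main} and Corollaries \ref{plane}, \ref{grid}}

\begin{proof}[Proof of Theorem \ref{main}]
\textit{Part I: the lower bound.} Fix a chain, and let $\mathcal A=\sum_i\mathcal A_{\Gamma_i,J_i}$. Take $(\chi,z)=\sum_i(\chi^i,z_i)\in\mathcal A$. The vector $\chi^{i+1}+\dots+\chi^m$ vanishes off $J_i$, so descending induction gives
$$f_{\Gamma_i}(\chi^i+\dots+\chi^m)\ge z_i+\dots+z_m.$$
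Hence $f(\chi)\ge z$, and (D2) yields
$$\underline\tau_\mu(q)\ge\sup_{(\chi,z)\in\mathcal A}\ \min_{s\in I_q^d}\big(z+\langle s,\mathbf 1-\chi\rangle\big).$$
The expression is affine in each variable, both domains are convex, and $I_q^d$ is compact. By the minimax theorem, there is $s\in I_q^d$ such that
$$z+\langle s,\mathbf 1-\chi\rangle\le\underline\tau_\mu(q)\qquad\text{for all }(\chi,z)\in\mathcal A.$$
Since $\mathcal A$ is a cone, $z\le\langle s,\chi\rangle$ on $\mathcal A$. By Lemma \ref{step}, $s$ lies in every $\Omega_{\Gamma_i,J_i}$. Taking $(\chi,z)=0$ gives $\sum_js_j\le\underline\tau_\mu(q)$. So every minimum in \eqref{gamma} exists, and $\gamma(q)\le\underline\tau_\mu(q)$.

\smallskip
\textit{Part II: the upper bound.} Let $N$ be large. Along an infinite path from $v_0$ with prefixes $w(n)$, put $J(n)=\{j:a_{w(n),j}>e^{-N}\}$. Stop at the first time $n$ at which $\#J(n)\le1$ and the current vertex $v^*$ lies in a component.

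Cut the stopped word into pieces. An edge in no component is a piece by itself. The other pieces are the maximal runs of edges that lie in one component and have the same set $J(\cdot)$ at their start. The number $m$ of pieces is bounded, and their lengths are $O(N)$.

Record $v^*$, the edges in no component, and the component $\Gamma_i$, set $J_i$, length $n_i$ and linear part $T_i$ of each run. There are $N^{O(1)}$ possible records. Write $T_i$ also for the linear part of a single-edge piece. The part of $\mu$ with a given record is at most $\theta_1$, where
$$\theta_{m+1}=\mu_{v^*},\qquad\theta_i=\nu_i*T_i\theta_{i+1}.$$
Here $\nu_i=\sum p_w\delta_{t_w}$, summed over the words in $\Gamma_i$ with length $n_i$ and linear part $T_i$, or over the single edge. Each $\theta_i$ is carried by $B$.

Let $u^i$ be the coordinatewise positive part of $N\mathbf 1-\chi(T_1\cdots T_{i-1})$. The vector $u^{m+1}$ has at most one non-zero coordinate. The pairs $(\Gamma_i,J_i)$ form a chain. If $u^{m+1}_j>0$, append to it the pair consisting of the component of $v^*$ and $\{j\}$. Let $s$ be a fixed minimiser in \eqref{gamma} for this chain.

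For a run, $u^i$ has support $J_i$, and $u^i=u^{i+1}+\pi_{J_i}\chi(T_i)+O(1)$. Thus (D2), (D3) and Lemma \ref{block} give
$$\D(\theta_i,u^i)\lesssim_\eps e^{\langle s,u^i-u^{i+1}\rangle+\eps n_i}\,\D(\theta_{i+1},u^{i+1}).$$
For a single-edge piece the same holds, with $n_i=1$, by (D1) and (D2). The constraint from the appended pair gives
$$\D(\mu_{v^*},u^{m+1})\lesssim_\eps e^{\langle s,u^{m+1}\rangle+\eps N}.$$
Multiplying these bounds, $\D(\theta_1,N\mathbf 1)\lesssim_\eps e^{N\gamma(q)+O(\eps N)}$. Sum over the records using \eqref{elem}, and let $\eps\to0$. We obtain $\overline\tau_\mu(q)\le\gamma(q)$.

\smallskip
\textit{Part III: the variants.} Under full sparsity, Lemma \ref{block} needs no lower bound on $s$. Part II then bounds $\overline\tau_\mu(q)$ by the unconstrained version of \eqref{gamma}, which is at most $\gamma(q)$. This completes (b). For (c), Part I is unchanged, and in Part II we stop only when $J(n)=\emptyset$.
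\end{proof}

\begin{proof}[Proof of Corollary \ref{plane}]
Let $\mathcal J$ consist of all non-empty sets, and write $\Omega=\{(x,y):\rho(F^{(q)}_{x,y})\le1\}$. This set is convex and is stable under increasing $x$ or $y$. So $h(x)=x+y(x)$ is convex. Put
$$m_1=\inf_{\Omega,\ x\ge\tau_1(q)}(x+y)=\inf_{x\ge x_1}h,\qquad m_2=\inf_{\Omega,\ y\ge\tau_2(q)}(x+y)=\inf_{x\le x_2}h.$$
By convexity of $h$, the number $\max\{m_1,m_2\}$ equals $\max\{h(x_1),h(x_2)\}$ if $x_2\le x_1$, and $\min_{[x_1,x_2]}h$ if $x_1\le x_2$. Hence $\max\{m_1,m_2\}=\gamma_0(q)$.

If $\rho(F^{(0)}_{1,1})\le1$, then $\sum_{|w|=n}|\det T_w|\le e^{o(n)}$, so the system is fully sparse. Theorem \ref{main}(b) gives $\tau_\mu=\gamma_0$.

Now let $q\ge1$, and note that $\tau_1(q),\tau_2(q)\ge1-q$. Theorem \ref{main}(a) gives $\tau_\mu(q)=\max\{m_1',m_2'\}$, where $m_i'$ is $m_i$ with the extra constraints $x,y\ge1-q$. Clearly $m_i'\ge\max\{m_i,\tau_i(q)+1-q\}$.

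Conversely, let $c$ exceed $\gamma_0(q)$ and both numbers $\tau_i(q)+1-q$. The interval $\{x:(x,c-x)\in\Omega\}$ meets $[\tau_1(q),\infty)$ because $c>m_1$. It meets $(-\infty,c+q-1]$ because $c>m_2$. It therefore meets the non-empty intersection of these half-lines, and so $m_1'\le c$. By symmetry $m_2'\le c$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{grid}]
In (a), the vectors $T_w^{-1}t_w=\sum_rT_{w_r\cdots w_n}^{-1}t_{w_r}$ lie in a fixed lattice, and the same is true in every projection. So the AWSC holds.

In (b), different words of the same length in the distinct maps on $\R^J$ have disjoint open boxes. So the AWSC holds, and the pressure is the logarithm of the displayed sum.

In both cases apply Proposition \ref{crit}(a) and Theorem \ref{main}(b),(c).
\end{proof}

\section{Proof of Theorem \ref{flat}}\label{proof}

Fix $q>1$ and a subconvolutive family, and put $1/q'=1-1/q$. All measures in this section are finitely supported.

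\subsection{Notations and lemmas}

Let $\pi_W$ be the quotient map onto $\R^d/W$, and put
$$Z_n(W,T)=\Delta(W,T)^{-1/q'}\,\|\pi_W\omega_{n,T}\|_{\pi_WTB}.$$
A \emph{string} is a sequence $T_i\in\T_{n_i}$, $1\le i\le r$. Given $W$ and a string, put $U_0=I$, $U_i=T_1\cdots T_i$, and
$$W_i=U_i^{-1}W,\quad K_i=\pi_WU_iB,\quad\beta_i=\pi_WU_{i-1}\omega_{n_i,T_i},\quad\Delta_i=\Delta(W_{i-1},T_i)^{1/q'}.$$
Write $\beta_{[i,j]}=\beta_i*\dots*\beta_j$, an empty convolution being $\delta_0$. We record three facts.
\begin{itemize}
\item $e^{-bn_i}K_{i-1}\subset K_i\subset K_{i-1}$, and $\beta_{[i,j]}$ is carried by $K_{i-1}$.
\item $\Delta_1\cdots\Delta_r=\Delta(W,U_r)^{1/q'}$.
\item $\pi_W\omega_{n_1+\dots+n_r,T}\le\sum\beta_{[1,r]}$, summed over the strings with $U_r=T$.
\end{itemize}

The map $U_{i-1}$ induces an isomorphism $\R^d/W_{i-1}\to\R^d/W$. It takes the projections of $B$, $T_iB$ and $\omega_{n_i,T_i}$ to $K_{i-1}$, $K_i$ and $\beta_i$. So any estimate for a single block applies to the $i$-th block of a string. In particular $\|\beta_i\|_{K_i}=\Delta_iZ_{n_i}(W_{i-1},T_i)$, and (N3) gives
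\begin{equation}\label{sub}
\|\beta_{[i,j]}\|_{K_j}\le\prod_{l=i}^jC\,\Delta_l\,Z_{n_l}(W_{l-1},T_l).
\end{equation}

For a family $\W$ of subspaces invariant under invertible diagonal matrices, let $Z_n(\W)=\sum_T\sup_{W\in\W}Z_n(W,T)$. By \eqref{sub}, this sequence is submultiplicative up to a constant. Hence
\begin{equation}\label{fek}
\lambda(\W)=\lim_n\tfrac1n\log Z_n(\W)\quad\text{exists, and}\quad Z_n(\W)\gtrsim e^{\lambda(\W)n}.
\end{equation}
Put $\lambda_k=\lambda(\W_k)$. Then $\lambda_0=\lambda_{\rm box}$ and $\lambda_d=\lambda_{\rm vol}$.

\begin{lemma}\label{dom}
The family $\mathcal G_k$ of all $k$-dimensional subspaces has $\lambda(\mathcal G_k)=\lambda_k$.
\end{lemma}

\begin{proof}
Only the dominated case needs proof. Fix $m$, and put $z(T)=\max_{W\in\W_k}Z_m(W,T)$ for $T\in\T_m$. Always $Z_m(W,T)\le C_mz(T)$.

Suppose $W$ is within a small distance $\eps=\eps(m)$ of some $W'\in\W_k$. Then $Z_m(W,T)\le Cz(T)$, with $C$ independent of $m$. To see this, identify both quotients with $W'^\perp$. As $W\to W'$, the atoms, the bodies and $\Delta$ all converge, so (N2) and (N3) apply.

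Along any string of blocks of length $m$, all but $O_\eps(1)$ of the $W_i$ are $\eps$-close to $\W_k$. Indeed, suppose that the largest Pl\"ucker coordinate of $W_i$ has index set $I$. Then $W_i$ is a graph over $\R^I$. The entries of its matrix are, up to sign, the ratios of the coordinates indexed by $(I\setminus\{j\})\cup\{j'\}$ and by $I$. If $W_i$ is not $\eps$-close to $\R^I$, one such ratio has modulus in $[c\eps,1]$. Each $T_e^{-1}$ multiplies that modulus by $a_{e,j}/a_{e,j'}$, which is always greater than $1$ or always less than $1$. So each triple $(I,j,j')$ accounts for $O_\eps(1)$ indices.

Now \eqref{sub} gives $Z_{rm}(\mathcal G_k)\lesssim_m(CZ_m(\W_k))^r$. Let $r\to\infty$ and then $m\to\infty$.
\end{proof}

The next lemma allows us to replace a measure by a convolution power.

\begin{lemma}\label{amp}
For every $M\in\mathbb N$ there is $\vartheta=\vartheta(q,M)\in(0,1]$ such that, for every probability measure $\sigma$, measure $\alpha$ and body $K$,
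$$\|\sigma*\alpha\|_K\le\|\alpha\|_K^{1-\vartheta}\,\|\sigma^{*M}*\alpha\|_K^{\vartheta}.$$
\end{lemma}

\begin{proof}
Assume $\alpha\ne0$. Let $F$ be the probability density proportional to $y\mapsto\alpha(y+K)^q$, and put $I_\sigma(r)=\int(\sigma*F^{1/r})^r$. Then $I_\sigma(q)=\|\sigma*\alpha\|_K^q/\|\alpha\|_K^q$.

By Jensen's inequality, $I_\sigma$ is non-increasing, and $I_\sigma(1)=1$. For $1<r'<r$ and $c=(r'-1)/(r-1)$, H\"older's inequality gives
$$(\sigma*F^{1/r'})^{r'}\le(\sigma*F)^{1-c}\,(\sigma*F^{1/r})^{rc}.$$
Integrating and using H\"older's inequality again, $I_\sigma(r')\le I_\sigma(r)^c$. Thus, for any $r,r'>1$, we have $I_\sigma(r')\le I_\sigma(r)^c$ with some $c=c(r,r')\in(0,1]$.

By Plancherel's theorem, $I_\sigma(2)$ is the integral of $|\widehat\sigma|^2$ against a probability measure that depends only on $F$. So Jensen's inequality gives $I_\sigma(2)^M\le I_{\sigma^{*M}}(2)$. Pass from $q$ to $2$, apply this, and return to $q$.
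\end{proof}

Convolution with a long and fine progression raises the dimension of $W$ by one.

\begin{lemma}\label{line}
Let $T\in\T_\ell$ and $K'=\pi_WTB$. Suppose that $z\in K'$, $L\in\mathbb N$ and $Lz\notin\pi_WB$. Let $\upsilon$ be the uniform probability measure on $\{z,2z,\dots,Lz\}$, and let $W^+=\pi_W^{-1}(\R z)$. Then
$$\|\upsilon*\pi_W\omega_{\ell,T}\|_{K'}\lesssim\Delta(W,T)^{1/q'}Z_\ell(W^+,T).$$
\end{lemma}

\begin{proof}
Identify the quotient with $W^\perp$, and put $\alpha=\pi_W\omega_{\ell,T}$. Let $h$ be the length of $K'\cap\R z$. By symmetry and convexity, no parallel chord of $K'$ is longer. Since $|z|\le h$ and $L|z|\ge1$, every translate of $K'$ has $\upsilon$-mass at most $(h/|z|+1)/L\le2h$.

Let a bar denote projection along $z$, and put $\phi(y)=(\upsilon*\alpha)(y+K')$. Then $\phi(y)\le2h\,\bar\alpha(\bar y+\bar K')$. The integral of $\phi$ over the line $y+\R z$ is at most $h\,\bar\alpha(\bar y+\bar K')$. Hence
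$$\int\phi^q\lesssim h^q\,|\bar K'|\,\|\bar\alpha\|_{\bar K'}^q.$$
Also $|K'|\gtrsim h|\bar K'|$, because $K'\supset\frac12K'+\frac12(K'\cap\R z)$. Therefore
$$\|\upsilon*\alpha\|_{K'}\lesssim h^{1/q'}\|\bar\alpha\|_{\bar K'}=\big(h\,\Delta(W^+,T)\big)^{1/q'}Z_\ell(W^+,T).$$
Finally, $\frac h2\,z/|z|\in TB+W$, so
$$\Delta(W^+,T)/\Delta(W,T)=\operatorname{dist}\big(T^{-1}z/|z|,\ T^{-1}W\big)\lesssim1/h.\qedhere$$
\end{proof}

\subsection{The gain from convolution}

Throughout this subsection assume that $k<d$ and $\lambda:=\lambda_k>\lambda_{k+1}$. Put
$$g=\min\{\lambda-\lambda_{k+1},\,b\},\qquad A=14(d+1)b.$$
For integers $G\ge2$ and $\ell\ge1$, put $H=G\ell$ and $M=\lceil e^{A\ell}\rceil$. The symbol $o(\ell)$ refers to $\ell\to\infty$ with $G$ fixed, uniformly in all other data.

\begin{lemma}\label{window}
Let $W\in\W_k$, $T\in\T_H$ and $K'=\pi_WTB$. Let $\sigma_1,\dots,\sigma_M$ be probability measures, each carried by a translate of $M^{-1}\pi_WB$, such that
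$$\sum_{j=1}^M\Big(1-\sup_y\sigma_j(y+K')\Big)\ge M^{1/2}.$$
Then
$$\|\sigma_1*\dots*\sigma_M*\pi_W\omega_{H,T}\|_{K'}\le\Delta(W,T)^{1/q'}e^{\lambda H-g\ell+o(\ell)}.$$
\end{lemma}

\begin{proof}
There are $e^{o(\ell)}$ strings of $G$ blocks of length $\ell$. So we may replace $\pi_W\omega_{H,T}$ by $\beta=\beta_{[1,G]}$ for one such string, with $K_G=K'$. By \eqref{sub},
\begin{equation}\label{triv}
\|\beta\|_{K_G}\le\Delta(W,T)^{1/q'}e^{\lambda H+o(\ell)}.
\end{equation}

Sample $X_j,X_j'$ from $\sigma_j$, all independently, and put $z_j=X_j-X_j'$. With independent fair bits $\xi_j\in\{0,1\}$, the variable $X_j'+\xi_jz_j$ has law $\sigma_j$. We condition on all $X_j,X_j'$ and use (N1).

The expected number of $j$ with $z_j\notin K_G$ is at least $M^{1/2}$. By Chebyshev's inequality, the actual number is at least $M^{1/2}/2$ outside an event of probability at most $4M^{-1/2}\le4e^{-b\ell}$. By \eqref{triv}, that event contributes an acceptable amount. Fix an outcome outside it.

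For large $\ell$, every $z_j$ lies in $2M^{-1}K_0\subset K_1$. Put $M'=\lceil e^{6b\ell}\rceil$. Classify the vectors $z_j\notin K_G$ by the index $1\le i<G$ with $z_j\in K_i\setminus K_{i+1}$, and by their cell in a $(K_i/2M')$-grid. There are $O(GM'^d)$ classes, and $M^{1/2}\ge e^{7(d+1)b\ell}$. So for large $\ell$ some class contains $M'$ of the vectors.

Let $z$ be one of these $M'$ vectors. By (N1) we may discard all other summands. Sums over $j$ now run over these $M'$ indices, and
$$\sum\xi_jz_j\in\Big(\sum\xi_j\Big)z+K_i.$$
Let $\kappa$ be the law of $(\sum\xi_j)z$. By (N3), the norm to be estimated is
\begin{equation}\label{two}
\lesssim\|\kappa*\beta_{[1,i]}\|_{K_i}\,\|\beta_{[i+1,G]}\|_{K_G}.
\end{equation}

Let $L$ be the least positive integer with $Lz\notin K_{i-1}$, and let $\upsilon$ be uniform on $\{z,\dots,Lz\}$. This measure is carried by $2K_{i-1}$. Since $z\notin K_{i+1}\supset e^{-2b\ell}K_{i-1}$, we have $L\le2e^{2b\ell}$.

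A fair binomial law with $M'$ trials differs from its unit shift by $O(M'^{-1/2})$ in total variation. So $\kappa-\kappa*\upsilon$ has total variation $O(L/\sqrt{M'})=O(e^{-b\ell})$. By (N1) and (N3),
$$\|\kappa*\beta_{[1,i]}\|_{K_i}\lesssim\|\beta_{[1,i-1]}\|_{K_{i-1}}\|\upsilon*\beta_i\|_{K_i}+e^{-b\ell}\|\beta_{[1,i]}\|_{K_i}.$$
Lemmas \ref{line} and \ref{dom} give $\|\upsilon*\beta_i\|_{K_i}\le\Delta_ie^{(\lambda-g)\ell+o(\ell)}$. Insert this into \eqref{two}, and bound the other factors by \eqref{sub}.
\end{proof}

\begin{proposition}\label{gain}
For every $\delta>0$ there are $H\in\mathbb N$ and $c>0$ such that the following holds for all large multiples $N$ of $H$. Let $W\in\W_k$, $T\in\T_N$ and $K'=\pi_WTB$. Let $\sigma$ be a probability measure carried by a translate of $\pi_WB$, with $\sup_y\sigma(y+K')\le e^{-\delta N}$. Then
$$\|\sigma*\pi_W\omega_{N,T}\|_{K'}\le\Delta(W,T)^{1/q'}e^{(\lambda-c)N}.$$
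\end{proposition}

\begin{proof}
Put $\eta=\delta/(16db)$, and choose $G\ge2$ with $dA/G\le\delta/8$. The integer $\ell$, and with it $H$ and $M$, will be large but independent of $N$. Write $N=rH$, and fix a string of $r$ blocks of length $H$ with product $T$.

\smallskip
\textit{Step 1: a sample from $\sigma$ is spread at many steps.} For $0\le i\le r$ choose a $(K_i/M)$-grid. Let $\mathcal F_i$ be the common refinement of the grids with indices at most $i$. Let $X$ have law $\sigma$.

Call step $i\in\{1,\dots,r\}$ \emph{spread} if the law of $X$, given its $\mathcal F_{i-1}$-atom, assigns mass at most $1-M^{-1/4}$ to every translate of $K_i$. Otherwise fix, for that atom, a translate of larger mass. In that case call the step \emph{irregular} if the $\mathcal F_i$-atom of $X$ misses this translate.

Given the past, a step is irregular with probability at most $M^{-1/4}$. So the probability of at least $\eta r$ irregular steps is at most $2^rM^{-\eta r/4}$.

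Next count the $\mathcal F_r$-atoms with fewer than $\eta r$ spread steps and fewer than $\eta r$ irregular steps. There are at most $2^r$ choices for the set of steps that are spread or irregular. Each such step has $O(e^{dbH})$ continuations. Every other step has $O(M^d)$ continuations, and there are $O(M^d)$ initial atoms. For large $\ell$, the count is therefore at most
$$2^r(CM^d)^{r+1}e^{2\eta dbN}\le e^{\delta N/2}.$$
Each of these atoms lies in a translate of $K_r=K'$, and so has mass at most $e^{-\delta N}$. Hence, for large $\ell$,
\begin{equation}\label{bad}
\mathbb P(X\text{ has fewer than }\eta r\text{ spread steps})\le2e^{-c_1N},
\end{equation}
where $c_1=\min\{\delta/2,\ \eta A/(5G)\}$ does not depend on $\ell$.

\smallskip
\textit{Step 2: the $M$-fold convolution.} Let $X_1,\dots,X_M$ be independent copies of $X$, with sum $\Sigma$. Let $\mathcal E$ be the event that each copy has at least $\eta r$ spread steps. On $\mathcal E$, at least $\eta r/2$ steps are spread for at least $\eta M/2$ of the copies. Call these steps \emph{good}.

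An \emph{$i$-node} $\mathbf a$ is an event of positive probability that specifies the $\mathcal F_i$-atom of every copy. Let $\zeta_{\mathbf a}$ be the law of $\Sigma$ given $\mathbf a$, and put $\zeta'_{\mathbf a}=\mathbb P(\mathcal E,\ \Sigma\in\cdot\mid\mathbf a)$. Both are carried by the same translate of $K_i$.

For an $(i-1)$-node $\mathbf a$, we claim that
\begin{equation}\label{rec}
\|\zeta'_{\mathbf a}*\beta_{[i,r]}\|_{K_r}\le C\,\|\zeta_{\mathbf a}*\beta_i\|_{K_i}\ \max_{\mathbf b\subset\mathbf a}\|\zeta'_{\mathbf b}*\beta_{[i+1,r]}\|_{K_r},
\end{equation}
where $\mathbf b$ runs over $i$-nodes. Apply (N3), indexing by an outcome in $\mathbf a$ and an atom $x$ of $\beta_i$. Use the point $\Sigma+x$ and the measure $\delta_{-\Sigma}*\zeta'_{\mathbf b}*\beta_{[i+1,r]}$, where $\mathbf b$ contains the outcome. This measure is carried by $3K_i$, and \eqref{rec} follows.

By (N1), $\|\zeta_{\mathbf a}*\beta_i\|_{K_i}\le\Delta_ie^{\lambda H+o(\ell)}$ always. If step $i$ is good, Lemma \ref{window} improves this by a factor $e^{-g\ell}$. Indeed, the copies are independent given $\mathbf a$, and $\eta M^{3/4}/2\ge M^{1/2}$ for large $\ell$.

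Iterate \eqref{rec}. A non-zero term ends at an $r$-node contained in $\mathcal E$, so it passes through at least $\eta r/2$ good steps. On the complement of $\mathcal E$, use \eqref{bad}, (N1) and \eqref{sub}. Finally sum over the strings, of which there are $e^{r\,o(\ell)}$. Since $r\ell=N/G$, we obtain
$$\|\sigma^{*M}*\pi_W\omega_{N,T}\|_{K'}\le\Delta(W,T)^{1/q'}e^{\lambda N+r\,o(\ell)}\Big(e^{-\eta gN/(2G)}+2Me^{-c_1N}\Big).$$
Now fix $\ell$ so large that, for some $c_2>0$ and all large $N$, the right side is at most $\Delta(W,T)^{1/q'}e^{(\lambda-c_2)N}$.

\smallskip
\textit{Step 3: return to $\sigma$.} By \eqref{fek}, $\|\pi_W\omega_{N,T}\|_{K'}\le\Delta(W,T)^{1/q'}e^{\lambda N+o(N)}$. Since $M$ is now fixed, Lemma \ref{amp} gives the proposition with $c=c_2\vartheta/2$.
\end{proof}

It follows that the growth rate $\lambda$ persists at every exponentially fine scale.

\begin{proposition}\label{fine}
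For $R>0$ put
$$\Phi_n=\sup_{W\in\W_k,\ T\in\T_n}\Delta(W,T)^{-1/q'}\|\pi_W\omega_{n,T}\|_{e^{-Rn}\pi_WB}.$$
Then $\liminf_n\frac1n\log\Phi_n\ge\lambda$.
\end{proposition}

\begin{proof}
Choose $a>0$ with $a_{e,j}\le e^{-a}$ for all edges and coordinates. Fix $\delta>0$, and take $H,c$ from Proposition \ref{gain}. Let $N$ be the least multiple of $H$ with $aN\ge Rn$. Consider $W\in\W_k$ and a string of two blocks, of lengths $n$ and $N$. Then $K_2\subset e^{-Rn}\pi_WB$.

For a cell $Q$ of a $K_1$-grid, put $\alpha_Q=\beta_1|_Q$. Call $Q$ \emph{heavy} if $\alpha_Q(y+K_2)>e^{-\delta N}\beta_1(Q)$ for some $y$. By superadditivity of $q$-th powers and (N2),
$$\sum_{Q\text{ heavy}}\beta_1(Q)^q\lesssim e^{q\delta N}\sum_Q\|\alpha_Q\|_{K_2}^q\le e^{q\delta N}\|\beta_1\|_{K_2}^q\lesssim\big(e^{\delta N}\Delta_1\Phi_n\big)^q.$$
For heavy cells we use $\|\alpha_Q*\beta_2\|_{K_2}\le\beta_1(Q)\|\beta_2\|_{K_2}$. For the other cells, Proposition \ref{gain} gives
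$$\|\alpha_Q*\beta_2\|_{K_2}\le\beta_1(Q)\,\Delta_2\,e^{(\lambda-c)N}.$$
As in (N3), $\|\beta_1*\beta_2\|_{K_2}^q\lesssim\sum_Q\|\alpha_Q*\beta_2\|_{K_2}^q$. Sum over the polynomially many strings and use \eqref{fek}:
$$e^{\lambda(n+N)}\lesssim Z_{n+N}(\W_k)\le e^{o(n)}\Big(\Phi_n\,e^{(\lambda+\delta)N}+e^{\lambda(n+N)-cN}\Big).$$
The last term is negligible, so $\Phi_n\ge e^{\lambda n-\delta N-o(n)}$. Since $N/n\to R/a$ and $\delta$ is arbitrary, the claim follows.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{flat}]
By \eqref{elem}, $\lambda_{\rm box}\ge\max\{\lambda_{\rm at},\lambda_{\rm vol}\}$. For the converse we may assume $\lambda_{\rm box}>-\infty$. Let $k$ be the largest index at which $\lambda_k$ is maximal. Then $\lambda_{\rm box}=\lambda_0\le\lambda_k$. If $k=d$, this says $\lambda_{\rm box}\le\lambda_{\rm vol}$.

If $k<d$, then $\lambda_k>\lambda_{k+1}$. Given $\eps>0$, take $R$ from the definition of $k$-sparsity, and define $\Phi_n$ with $R+1$ in place of $R$. For infinitely many $n$, the preimage of each cell of an $e^{-(R+1)n}\pi_WB$-grid contains at most $e^{\eps n}\Delta(W,T)$ atoms of $\omega_{n,T}$. For these $n$, \eqref{elem} gives
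$$\Phi_n\lesssim e^{\eps n}\max_T\Big(\sum_x\omega_{n,T}\{x\}^q\Big)^{1/q}.$$
Proposition \ref{fine} now yields $\lambda_k\le\lambda_{\rm at}+\eps$. This proves the first assertion.

If the system is also $d$-sparse, the same use of \eqref{elem} bounds $Z_n(\R^d,T)$ for infinitely many $n$. As $\lambda_d$ is a limit, $\lambda_{\rm vol}\le\lambda_{\rm at}$. This proves the second assertion.
\end{proof}

\section{Examples}\label{ex}

We use one observation repeatedly. Suppose all $\|T_e\|\le a<1/2$, before unfolding. Write $t_w=L_w\mathbf t$, where $\mathbf t=(t_e)_e$ and $L_w$ is linear. Let $w\ne w'$ have equal length and longest common prefix $u$, followed by the edges $e$ and $e'$ respectively. Take $t_e=z$, $t_{e'}=-z$, and all other translations zero. Then
$$(L_w-L_{w'})\mathbf t=T_u(2I+S)z,\qquad\|S\|\le\frac{2a}{1-a}<2.$$
Hence
\begin{equation}\label{onto}
L_w-L_{w'}\ \text{ is onto, and }\ \|L_w-L_{w'}\|\gtrsim\|T_w\|.
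\end{equation}
In particular, there are no exact overlaps if the matrices are rational and the coordinates of $\mathbf t$ are linearly independent over $\mathbb Q$.

\begin{example}[Overlapping rows and columns]
Let $f_i(x)=a_ix+c_i$ and $g_l(y)=b_ly+d_l$, with rational ratios satisfying $0<b_l<a_i<1/2$ for all $i,l$. Let the $c_i$ and $d_l$ be square roots of distinct primes. Take the maps $(f_i,g_l)$ for $(i,l)$ in a set $D$ such that
$$\sum_{l:(i,l)\in D}b_l\le1\ \text{ for each }i,\qquad\sum_{i:(i,l)\in D}a_i\le1\ \text{ for each }l.$$
Points of $X_{n,T}$ on a vertical line come from words with the same sequence of indices $i$. The heights of such words sum to at most $1$, so there are at most $1/|T_{22}|$ of them. Horizontal lines are treated in the same way.

The system is dominated and algebraic, hence sparse by Proposition \ref{crit}(b). So Corollary \ref{plane} applies for $q\ge1$, and for all $q\ge0$ if $\sum_Da_ib_l\le1$. Different rows, and different columns, may overlap to any extent.
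\end{example}

\begin{example}[Overlaps with rotation]\label{exrot}
Take any strongly connected planar system whose matrices are diagonal or anti-diagonal, rational, and of norm less than $1/2$. Let the coordinates of $\mathbf t$ be cube roots of distinct primes. Then the monomials of degree at most two in these coordinates are linearly independent over $\mathbb Q$.

Suppose that $t_{w_0},t_{w_1},t_{w_2}$ are collinear, for distinct words of equal length. Put $S_i=L_{w_i}-L_{w_0}$. The rational quadratic form $\det(S_1\mathbf t,S_2\mathbf t)$ must vanish identically. Since $S_1$ is onto, $S_2$ is a multiple of $S_1$.

So words with linear part $T$ and translations on one line give collinear operators $L_w$. These operators are bounded, and by \eqref{onto} they are $c\|T\|$-separated. Their number is therefore $O(1/\|T\|)$, while $\Delta(W,T)\ge1/\|T\|$ for every line $W$. Each set $X_{n,T}$ of the unfolded system is a union of at most four permuted copies of such sets of translations. Hence the unfolded system is sparse, and Corollary \ref{plane} applies.

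In particular, take ten maps with linear part $\frac13I$. Then $\gamma(0)\ge\log10/\log3>2$, so sparsity alone does not give Theorem \ref{main}(b).
\end{example}

\begin{example}[Slanted lines must be tested]\label{exslant}
Let $c_1,\dots,c_{12}$ be square roots of distinct primes. Take the ten maps $x\mapsto\frac13x+(c_i,c_i)$, $i\le10$, each with weight $(1-\eps)/10$. Add the map $x\mapsto\operatorname{diag}(\frac13,\frac14)x+(c_{11},c_{12})$ with weight $\eps$.

Neither coordinate system has exact overlaps. So \eqref{sparse} holds for points and for horizontal and vertical lines.

Fix $q>1$ and let $\eps$ be small. Theorem \ref{main}(c), applied in dimension one, gives $\tau_1(q)=\tau_2(q)=1-q$. Moreover
$$\rho(F^{(q)}_{1-q,1-q})=(1-\eps)^q(9/10)^{q-1}+\eps^q12^{q-1}<1,$$
so $\gamma(q)=2(1-q)$. But an $O(3^{-n})$-neighbourhood of the diagonal has $\mu$-mass at least $(1-\eps)^n$. By \eqref{elem},
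$$\underline\tau_\mu(q)\ge1-q+\frac{q\log(1-\eps)}{\log3}>\gamma(q).$$
\end{example}

\end{document}
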